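# A short proof of the classification of three-eigenvalue graphs of small coherent rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greaves and Yip showed that connected graphs with three distinct eigenvalues never have coherent rank 7, and that those of ranks 8 and 9 come from certain symmetric and quasi-symmetric designs. They also showed that three distinct degrees force rank at least 14. We give one short, self-contained proof of these results and of the earlier classification in ranks at most 6.

## 1. Results

Let $\mathscr G_3$ be the class of connected graphs with exactly three distinct adjacency eigenvalues $\rho>\theta>\tau$. The *coherent closure* $\mathcal W$ of a graph with adjacency matrix $A$ is the smallest matrix algebra that contains $I,J,A$ and is closed under transposition and the entrywise product $\circ$. Its dimension is the *coherent rank*, or simply the *rank*, of the graph. Strongly regular graphs are taken to be neither complete nor empty.

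A $2$-$(v,k,\lambda)$ design, with $v>k\ge2$ and repeated blocks allowed, has $b\ge v$ blocks, of which $r$ contain any given point. Its incidence matrix $M$ satisfies
$$MM^\top=(r-\lambda)I+\lambda J,\qquad \lambda(v-1)=r(k-1),\qquad vr=bk .$$
The design is *symmetric* if $b=v$, and then $M^\top M=MM^\top$. It is *quasi-symmetric*, with intersection numbers $x\ne y$ in either order, if
$$M^\top M=(k-y)I+(x-y)X+yJ, \tag{1}$$
where $X$ is the adjacency matrix of a graph that is neither complete nor empty. In that case $b>v$, and $X$ is regular of degree $e=\frac{k(r-1)-y(b-1)}{x-y}$.

For a quasi-symmetric design $D$ and $\varepsilon\in\{0,1\}$, let $G_\varepsilon(D,x)$ be the graph with adjacency matrix
$$\begin{pmatrix}\varepsilon(J-I)&M\\ M^\top&X\end{pmatrix}.$$
These are the *total graph* ($\varepsilon=0$) and the *whole graph* ($\varepsilon=1$) of [4].

**Theorem A.** *Let $\Gamma\in\mathscr G_3$.*

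**(a)** *$\Gamma$ has rank at most 7 if and only if it is strongly regular (rank 3), a star (rank 5), $K_{a,b}$ with $2\le a<b$ (rank 6), or a cone over a strongly regular graph (rank 6). In particular, ranks 4 and 7 do not occur.*

**(b)** *$\Gamma$ has rank 8 if and only if its adjacency matrix has the form $\left(\begin{smallmatrix}O&M\\ M^\top&J-I\end{smallmatrix}\right)$, where $M$ is the incidence matrix of a symmetric $2$-$(\lambda^3-\lambda+1,\lambda^2,\lambda)$ design with $\lambda\ge2$. Every such design gives a graph in $\mathscr G_3$.*

**(c)** *$\Gamma$ has rank 9 if and only if it is a non-regular graph $G_\varepsilon(D,x)$. In that case $D$ has no repeated blocks.*

**(d)** *If $\Gamma$ has at least three distinct degrees, then its rank is at least 14.*

The next theorem says exactly which designs occur in (c).

**Theorem B.** *Let $D$ be a quasi-symmetric design, let $\varepsilon\in\{0,1\}$, and put*
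$$s=y-x-\varepsilon,\qquad t=\frac{r-\lambda}{x-y}-\varepsilon .$$
*Consider the conditions*
$$k-y=s(s+\varepsilon), \tag{C1}$$
$$\bigl(\varepsilon(v-1)-\sigma\bigr)(e-\sigma)=rk\quad\text{for some }\sigma\in\{s,t\}. \tag{C2}$$
*If both hold, then $G_\varepsilon(D,x)\in\mathscr G_3$, with $\{\theta,\tau\}=\{s,t\}$ and $\rho=\varepsilon(v-1)+e-\sigma$. Conversely, both hold whenever $G_\varepsilon(D,x)$ is a non-regular member of $\mathscr G_3$.*

### Previous work

Muzychuk and Klin [7] classified ranks at most 6. Van Dam [3] constructed the graphs in (b) and an infinite family in (c). The exclusion of rank 7, the characterisations of ranks 8 and 9, and the bound 14 are due to Greaves and Yip [4, Theorems 3.6, 4.3, 5.6, 5.7, 5.9, 6.1]. Theorem B is an equivalent form of their parameter conditions, as we check in Section 6. I know of no proof of these results other than theirs.

Their proof enumerates types of coherent configurations, rank by rank, using a theorem of Higman. It then invokes the classification in [7] and structure theorems from [2, 3]. For rank 8 it computes blocks of $A^3$. For the bound 14 it reduces to four systems of polynomial equations, which are stated to have no admissible solutions.

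### What is new

The contribution is the proof. Apart from the elementary facts on designs above, it uses only the Perron–Frobenius theorem and interlacing [1].

- All ranks up to 9 are treated at once, without a list of types or any earlier classification.
- The rank 8 parameters follow from one count of common neighbours.
- In the bound 14, one trace computation replaces all four polynomial systems.

Some ingredients are borrowed. The count in Lemma 1 appears as an equality in the proof of [2, Theorem 2.2]; we also use it as an inequality. Obtaining a design from the blocks of a quadratic matrix equation is a standard technique; see Haemers and Higman [6], and [2, 5] for group divisible designs.

## 2. Preliminaries

Let $\Gamma\in\mathscr G_3$ have vertex set $V$. By Perron–Frobenius, there is a positive $\rho$-eigenvector $\alpha$ with
$$(A-\theta I)(A-\tau I)=\alpha\alpha^\top. \tag{2}$$
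So the degree $d_u$ of a vertex, and the number $\nu_{uw}$ of common neighbours of two distinct vertices, are
$$d_u=\alpha_u^2-\theta\tau,\qquad \nu_{uw}=\alpha_u\alpha_w+(\theta+\tau)A_{uw}. \tag{3}$$
Since $\Gamma$ is connected and not complete, it contains an induced $K_{1,2}$. Interlacing gives $\theta\ge0$ and $\tau<-1$.

Two vertices are *twins* if they have the same neighbours apart from each other. The difference of their characteristic vectors is then an eigenvector with eigenvalue $0$ or $-1$. Hence **there are no twins when $\theta>0$.**

### Fibres

The diagonal matrices in $\mathcal W$ form an algebra containing $I$. It is therefore spanned by the projections $E_i$ onto the parts $V_i$ of a partition of $V$. These parts are the *fibres*. Put $c_{ij}=\dim E_i\mathcal WE_j$. Then $c_{ij}=c_{ji}\ge1$, and the rank is $\sum_{i,j}c_{ij}$.

If $Y\in\mathcal W$, then $(YJ)\circ I\in\mathcal W$. It follows that every $V_i\times V_j$ block of a matrix in $\mathcal W$ has constant row sums and, by transposition, constant column sums. In particular, the degrees and $\alpha$ are constant on fibres, and $A$ preserves the space $U$ of vectors that are constant on fibres. We use three further facts.

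**(F1)** If $|V_i|=1$, then $c_{ij}=1$ for all $j$, because column sums are constant. If $c_{ij}=1$ with $i\neq j$, then that block of $A$ is $O$ or $J$. When it is $J$ we call the two fibres *joined*.

**(F2)** If $|V_i|\ge2$, then $c_{ii}\ge2$, since the block contains $I$ and $J$. If $c_{ii}=2$, then $V_i$ is a clique or a coclique.

**(F3)** Cut $I$, $A$ and $J-I-A$ into blocks along the partition by degrees, and pad each block with zeros. These disjoint $0/1$ matrices lie in $\mathcal W$. If their span is closed under multiplication, it equals $\mathcal W$, and the rank is the number of nonzero blocks.

Fact (F3) gives the rank of every graph listed in Theorem A(a)–(c). This is immediate for (a). In (b) and (c), the points and the blocks are the two degree classes, and the span is
$$\begin{pmatrix}\langle I,J\rangle&\langle M,J\rangle\\ \langle M^\top,J\rangle&\langle I,J,M^\top M\rangle\end{pmatrix}.$$
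It is closed under multiplication because $MM^\top\in\langle I,J\rangle$ and $M$ has constant row and column sums. So $(c_{ij})$ is $\left(\begin{smallmatrix}2&2\\2&2\end{smallmatrix}\right)$ in (b) and $\left(\begin{smallmatrix}2&2\\2&3\end{smallmatrix}\right)$ in (c), and the ranks are 8 and 9.

## 3. Three lemmas

An edge is *dominating* if every vertex is adjacent to at least one of its ends.

**Lemma 1.** *Let $uw$ be a dominating edge.*

*(i) If $uz$ is also a dominating edge and $\alpha_z\ne\alpha_w$, then $\alpha_u=\alpha_w+\alpha_z$.*

*(ii) If $\alpha_u>\alpha_w$, then $u$ has no neighbour $z$ with $\alpha_z=\alpha_u$.*

*Proof.* For any edge $uz$, the number of vertices adjacent to $u$ or $z$ is
$$d_u+d_z-\nu_{uz}=\alpha_u^2-\alpha_u\alpha_z+\alpha_z^2-2\theta\tau-\theta-\tau .$$
This is at most $|V|$, which is its value at $z=w$. Subtracting gives
$$(\alpha_z-\alpha_w)(\alpha_z+\alpha_w-\alpha_u)\le0,$$
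with equality if $uz$ is dominating. Both claims follow. ∎

**Lemma 2.** *If $\theta=0$, then $\Gamma$ is regular or complete bipartite.*

*Proof.* By (3), non-adjacent vertices $u,w$ have $\sqrt{d_ud_w}$ common neighbours, so they have the same neighbourhood. Thus $\Gamma$ is complete multipartite, and every edge is dominating.

Suppose $\Gamma$ is non-regular and has at least three parts. Take $w$ of maximum degree, $z$ of smaller degree, and $u$ in a third part. Lemma 1(i) gives $\alpha_u>\alpha_w$, a contradiction. ∎

**Lemma 3.** *Let $\theta>0$. Let $P$ and $B$ be distinct fibres of sizes $v\ge2$ and $b$, with at most one vertex outside $P\cup B$. Suppose that the $P\times P$ block of $A$ is $\varepsilon(J-I)$. Write $M$ and $X$ for its $P\times B$ and $B\times B$ blocks, and put*
$$n=-(\theta+\varepsilon)(\tau+\varepsilon)>0 .$$
*Then, for every $\xi\in\mathbb R^P$ with sum zero, the vector $\eta=M^\top\xi$ has sum zero and satisfies*
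$$M\eta=n\xi,\qquad X\eta=(\theta+\tau+\varepsilon)\eta. \tag{4}$$
*Consequently $b\ge v$. If $b=v$, then $X=\varepsilon'(J-I)$ with $\varepsilon'\in\{0,1\}$, and $\theta+\tau=-\varepsilon-\varepsilon'$.*

*Proof.* The vector $\eta$ has sum zero because $M$ has constant row sums. Extend all vectors by zero to $V$. By (F1), a vertex outside $P\cup B$ is adjacent to all or none of $P$, and to all or none of $B$. Therefore
$$A\xi=-\varepsilon\xi+\eta,\qquad A\eta=M\eta+X\eta .$$
Since $\xi\perp\alpha$, equation (2) gives $(A-\theta I)(A-\tau I)\xi=0$. The $P$-part and the $B$-part of this equation are the two identities in (4).

As $n>0$, the map $\xi\mapsto\eta$ is injective, so $b\ge v$. If $b=v$, then every vector on $B$ with sum zero is such an $\eta$. So $X$ is scalar on $\mathbf 1^\perp$, and hence $X\in\langle I,J\rangle$. Thus $X=\varepsilon'(J-I)$, and the scalar $\theta+\tau+\varepsilon$ equals $-\varepsilon'$. ∎

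## 4. Rank at most 9

This section proves Theorem A(a)–(c) and Theorem B. The ranks of the listed graphs were found in Section 2. We first show that every $\Gamma\in\mathscr G_3$ of rank at most 9 is listed.

A regular $\Gamma$ is strongly regular by (3), and complete bipartite graphs are listed. By Lemma 2 we may therefore assume that $\Gamma$ is non-regular and $\theta>0$.

There are at most three fibres. Three fibres would force every $c_{ij}=1$, so $|V|=3$ and $\Gamma=K_{1,2}$, which has $\theta=0$. Hence there are two fibres, and their degrees differ.

### The cone

Suppose $c_{12}=1$. By connectivity the fibres are joined, so all edges between them are dominating. By Lemma 1(ii), the fibre of larger degree is a coclique. As there are no twins, it is a single vertex.

The other fibre induces a regular graph. By (3), the number of common neighbours of two of its vertices depends only on whether they are adjacent. Since $\Gamma$ is neither complete nor a star, $\Gamma$ is a cone over a strongly regular graph.

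### The design

Suppose $c_{12}\ge2$. By (F1) and (F2), we have $c_{11},c_{22}\ge2$, while $c_{11}+c_{22}\le5$. Name the fibres $P,B$ so that $c_{PP}=2$ and $c_{BB}\le3$. Then Lemma 3 applies.

Let $r,k>0$ be the row and column sums of $M$. By (4), $MM^\top$ acts as $n$ on $\mathbf 1^\perp$, so
$$MM^\top=nI+\lambda J,\qquad \lambda=r-n .$$
In particular $M\neq J$, and taking row sums gives $\lambda(v-1)=r(k-1)$.

**Case $b=v$.** Here $r=k$ and $X=\varepsilon'(J-I)$. The two degrees differ, so $\varepsilon\ne\varepsilon'$. Interchanging $P$ and $B$ if necessary, assume $\varepsilon=0$ and $\varepsilon'=1$. Then $\lambda=k+\theta\tau$.

Two non-adjacent vertices, one in $P$ and one in $B$, have exactly $k$ common neighbours. So (3) gives
$$\alpha_P^2=\lambda,\qquad \alpha_B^2=v-1+\lambda,\qquad \alpha_P\alpha_B=k .$$
Hence
$$k^2=\lambda(v-1)+\lambda^2=k(k-1)+\lambda^2 .$$
Thus $k=\lambda^2$ and $v=\lambda^3-\lambda+1$. Also $\lambda\ge2$, since $k>\lambda>0$. So $\Gamma$ is as in (b).

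**Case $b>v$.** There is an orthogonal decomposition
$$\mathbb R^B=\langle\mathbf 1\rangle\oplus H\oplus K,\qquad H=M^\top(\mathbf 1^\perp),\quad K=\ker M, \tag{5}$$
in which $H$ and $K$ are nonzero. By (4), $X$ acts on $H$ as $\theta+\tau+\varepsilon$, which is neither $\theta$ nor $\tau$. Being symmetric, $X$ also preserves $K$.

An eigenvector of $X$ in $K$, extended by zero, is an eigenvector of $A$ orthogonal to $\alpha$. So its eigenvalue is $\theta$ or $\tau$. If both occurred, $X$ would have three eigenvalues on $\mathbf 1^\perp$. Then $I,X,X^2,J$ would be linearly independent, contrary to $c_{BB}\le3$.

Hence $X$ acts on $K$ as a scalar $s$, where $\{s,t\}=\{\theta,\tau\}$. We have the following eigenvalues.

| | on $H$ | on $K$ |
|---|---|---|
| $M^\top M$ | $-(s+\varepsilon)(t+\varepsilon)$ | $0$ |
| $X-sI$ | $t+\varepsilon$ | $0$ |

The symmetric matrix $M^\top M+(s+\varepsilon)(X-sI)$ therefore vanishes on $\mathbf 1^\perp$. So, for some $y$,
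$$M^\top M+(s+\varepsilon)(X-sI)=yJ. \tag{6}$$
This is (1) with
$$x-y=-(s+\varepsilon)\ne0,\qquad k-y=s(s+\varepsilon).$$
The graph $X$ is neither complete nor empty, because it has two eigenvalues on $\mathbf 1^\perp$. Both $k-y$ and $k-x=(s+1)(s+\varepsilon)$ are positive, so $k\ge2$ and no block is repeated. Thus $M$ is the incidence matrix of a quasi-symmetric design $D$, and $\Gamma=G_\varepsilon(D,x)$. This completes the classification.

### Necessity in Theorem B

A non-regular $G_\varepsilon(D,x)\in\mathscr G_3$ has rank 9, and its point set is a fibre $P$ with $c_{PP}=2$. So the last case applies to it. The numbers $s,t$ found there are those of Theorem B, since $r-\lambda=n=(x-y)(t+\varepsilon)$. We have already obtained (C1).

On $U$, the matrix $A$ acts as
$$Q=\begin{pmatrix}\varepsilon(v-1)&r\\ k&e\end{pmatrix}.$$
As $\rho$ is simple, $Q$ has an eigenvalue $\sigma\in\{s,t\}$. This is (C2).

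### Sufficiency in Theorem B and Theorem A(b)

Assume (C1). Then (1) becomes (6), and the definitions of $s,t$ give
$$n:=r-\lambda=-(s+\varepsilon)(t+\varepsilon).$$
In particular $s\neq t$, since $n>0$. In the decomposition (5), $M^\top M$ acts as $n$ on $H$ and as $0$ on $K$. By (6), $X$ acts as $s+t+\varepsilon$ on $H$ and as $s$ on $K$.

So $A$ acts as $s$ on $K$. For each nonzero $\xi\perp\mathbf 1$ on the points, $A$ acts on the plane $\langle\xi,M^\top\xi\rangle$ as
$$\begin{pmatrix}-\varepsilon&n\\ 1&s+t+\varepsilon\end{pmatrix},$$
which has trace $s+t$ and determinant $st$. Let $U$ be the space of vectors constant on the points and on the blocks. These planes and $K$ span $U^\perp$, so the eigenvalues of $A$ on $U^\perp$ are exactly $s$ and $t$.

The graph is connected, so the larger eigenvalue of $Q$ is its simple Perron eigenvalue. Condition (C2) says that the other eigenvalue of $Q$ is $\sigma\in\{s,t\}$. Hence the graph lies in $\mathscr G_3$, with $\rho=\operatorname{tr}Q-\sigma$.

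The same planes serve for a symmetric design as in (b). Take $\varepsilon=0$, $s=\lambda-1$ and $t=-\lambda$. Then $n=-st$, the matrix $X=J-I$ acts on $H$ as $s+t$, and $K=0$. The matrix $Q$, with $e=v-1$, has eigenvalues $\lambda^3$ and $-\lambda$. So this graph also lies in $\mathscr G_3$. ∎

## 5. Three degrees

We prove Theorem A(d). Suppose that $\Gamma$ has at least three degrees and rank at most 13. Four fibres would give rank at least 16. So there are exactly three fibres, and $\alpha$ takes distinct values on them. By Lemma 2, $\theta>0$.

**Case 1: $c_{ij}=1$ whenever $i\ne j$.** Write $\alpha_i$ for the value of $\alpha$ on $V_i$. By connectivity some fibre, say $V_1$, is joined to both others. All edges leaving $V_1$ are dominating, so Lemma 1(i) gives $\alpha_1=\alpha_2+\alpha_3$. By Lemma 1(ii), $V_1$ is a coclique. As there are no twins, it is a single vertex.

The fibres $V_2$ and $V_3$ are not joined, since otherwise we would also have $\alpha_2=\alpha_1+\alpha_3$. So a vertex of $V_2$ and a vertex of $V_3$ have exactly one common neighbour, and (3) gives $\alpha_2\alpha_3=1$.

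Since $\Gamma\neq K_{1,2}$, some fibre $V_i$ has at least two vertices. It is not a clique, as there are no twins. Applying (3) to two non-adjacent vertices in it shows that $\alpha_i^2$ is an integer, and hence so is $\theta\tau$. By (3) again, $\alpha_2^2$ and $\alpha_3^2$ are positive integers. Their product is 1, so $\alpha_2=\alpha_3$, a contradiction.

**Case 2: $c_{PB}\ge2$ for two distinct fibres $P,B$.** By (F1) and (F2), each of $c_{PP},c_{PB},c_{BP},c_{BB}$ is at least 2. The other five $c_{ij}$ are at least 1. These bounds add up to 13, so all are attained. Thus the third fibre is a single vertex $z$, and the diagonal blocks of $A$ on $P$ and $B$ are $\varepsilon(J-I)$ and $\varepsilon'(J-I)$. Lemma 3, applied in both directions, gives
$$|P|=|B|=v,\qquad \theta+\tau=-\varepsilon-\varepsilon' .$$

The eigenvalues of $A$ on the three-dimensional space $U$ are $\rho,\theta,\tau$. Otherwise $A$ would act as a scalar $\sigma$ on $U\cap\alpha^\perp$, and $A\mathbf 1-\sigma\mathbf 1$ would be a multiple of $\alpha$. By (3), the three values of $\alpha$ would then satisfy one monic quadratic equation, which is impossible. (Compare the study of main eigenvalues in [8].)

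Taking the trace of $A$ on $U$ gives $\rho+\theta+\tau=(\varepsilon+\varepsilon')(v-1)$, that is,
$$\rho=(\varepsilon+\varepsilon')v .$$
Since $\Gamma$ has $2v+1$ vertices and is not complete, $0<\rho<2v$. So $\rho=v$, and one of the two fibres, say $B$, is a clique.

If $z$ were joined to $B$, then $\Gamma$ would properly contain $K_{v+1}$, forcing $\rho>v$. So the neighbourhood of $z$ is $P$. The equation $A\alpha=\rho\alpha$ at $z$ now reads $v\alpha_P=v\alpha_z$, a contradiction. ∎

Theorems A and B are now proved.

## 6. Supplement: the rank 9 parameters

This section matches Theorem B with the form of the conditions in [4] and expresses the parameters through the eigenvalues. Write $d_P=\varepsilon(v-1)+r$ and $d_B=k+e$ for the two degrees of $G_\varepsilon(D,x)$.

Assume (C1). By Section 4, the symmetric matrix $F=(A-sI)(A-tI)$ vanishes on $U^\perp$, so each of its four blocks is constant. The diagonal blocks have values $d_P+st$ and $d_B+st$. Comparing $M(M^\top M)$ with $(MM^\top)M$ at a non-incident point and block shows that the entry of $MX$ there is $(\lambda k-yr)/(x-y)$. So the off-diagonal blocks of $F$ have value
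$$\gamma:=\varepsilon k+\frac{\lambda k-yr}{x-y}=-(sr+tk),$$
where the last equality uses $\lambda k-yr=r(k-y)-nk$. Condition (C2) says that $F$ is singular on $U$, that is, $\gamma^2=(d_P+st)(d_B+st)$.

### The conditions of Greaves and Yip

Let $e_1>e_2$ be the eigenvalues of $X$ on $\mathbf 1^\perp$. The conditions in [4, Theorems 5.7 and 5.9] are
$$\lambda-r=(\theta+\varepsilon)(\tau+\varepsilon),\qquad \frac{r-\lambda+y-k}{x-y}=\theta+\tau+\varepsilon, \tag{7}$$
$$x=k+(\theta+1)(\tau+1)-(e_1+1)(e_2+1),\qquad y=k+\theta\tau-e_1e_2, \tag{8}$$
$$\gamma=\sqrt{(d_P+\theta\tau)(d_B+\theta\tau)}. \tag{9}$$

For a graph of rank 9 we have $\{e_1,e_2\}=\{s,s+t+\varepsilon\}$. Substitution gives (7) and (8), and (9) is the identity $\gamma=\alpha_P\alpha_B$ from (2). Moreover $s=(y-k)/(x-y)$, and the sign of $t+\varepsilon$ shows that $s=\theta=e_1$ or $s=\tau=e_2$, as asserted in [4].

Conversely, suppose (7)–(9) hold for some numbers $\theta,\tau$. By (1) and (7), $X$ acts as $\theta+\tau+\varepsilon$ on $H$ and as $s'=(y-k)/(x-y)$ on $K$. Subtracting the equations in (8) gives $x-y=-s'-\varepsilon$. Thus $s'=s$, which is (C1). Then (7) gives $\{\theta,\tau\}=\{s,t\}$, and (9) gives (C2).

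### Explicit parameters

**Proposition.** *Let $G_\varepsilon(D,x)$ be non-regular and satisfy (C1). Let $\sigma\in\{s,t\}$ and $N=-st-\sigma$. Then (C2) holds with this $\sigma$ if and only if*
$$sr+tk=-N,\qquad \bigl(\varepsilon(v-1)-\sigma\bigr)(N-k)=k(r-N). \tag{10}$$

*Proof.* Put $p=\varepsilon(v-1)-\sigma$ and $q=e-\sigma$. The diagonal blocks of $F$ have values $p+r-N$ and $q+k-N$.

Assume (C2). As $\alpha$ takes two values, (3) gives
$$A\mathbf 1=(\alpha_P+\alpha_B)\alpha-(\alpha_P\alpha_B+st)\mathbf 1 .$$
So $A$ is triangular in the basis $\alpha,\mathbf 1$ of $U$, and $\sigma=-\alpha_P\alpha_B-st$ (an identity from [2, Theorem 4.3]). Thus $\gamma=N$, which is the first equation. Next, $A\alpha=\rho\alpha$ gives $k\alpha_P=p\alpha_B$. Multiplying by $\alpha_P$ gives $k(p+r-N)=pN$, which is the second.

Now assume (10), so that $\gamma=N$. The off-diagonal block of $(A-\sigma I)F=F(A-\sigma I)$ gives
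$$p(N-k)+q(r-N)=k(r-N)+r(N-k).$$
Since $p(N-k)=k(r-N)$, we also have $q(r-N)=r(N-k)$. As $r\ne k$, these two equations force $N\notin\{r,k\}$. Multiplying them gives $pq=rk$. ∎

For a graph of rank 9, the eigenvalues $s,t$ are rational, hence integers. All its parameters are given in terms of $k$ by
$$r=\frac{st+\sigma-tk}{s},\qquad \lambda=r+(s+\varepsilon)(t+\varepsilon),\qquad v=1+\frac{r(k-1)}{\lambda},$$
$$b=\frac{vr}{k},\qquad y=k-s(s+\varepsilon),\qquad x=y-s-\varepsilon .$$
The second equation of (10), multiplied by $\lambda$, becomes
$$\lambda\,\bigl[k(r+st)+\sigma N\bigr]=\varepsilon r(k-1)(N-k).$$
The bracket equals $r(k-s^2)$ if $\sigma=s$, and $\frac ts\bigl(k(s^2+s+1-k)-st(s+1)\bigr)$ if $\sigma=t$. When $\varepsilon=0$ we have $\det Q<0$, so $\sigma=\tau$. This one equation thus covers the six cases of [4, Section 5.3].

| $\varepsilon$ | $\sigma$ | Equation for $k$ | Class in [4] |
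|---|---|---|---|
| 0 | $s$ | $k=s^2$ | 1 |
| 0 | $t$ | $k^2-(s^2+s+1)k+st(s+1)=0$ | 2 |
| 1 | $s$ | $(s-t)k^2+s(3st+2s+2t+1)k-s^2(s+1)^2(t+1)=0$ | 3, 4 |
| 1 | $t$ | $\lambda\bigl(k(s^2+s+1-k)-st(s+1)\bigr)=(k-1)(k-s-1)(k+st+t)$ | 3, 4 |

In both quadratics, $k$ is the larger root. In the first, the roots have opposite signs. In the second, their product is $s^2(s+1)^2\frac{t+1}{t-s}<s^2(s+1)^2\le k^2$. The last row is a cubic, as in [4], and we do not analyse its roots. The computer searches and the switching construction of [4] are separate results and are not treated here.
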